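\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cur}{\mathsf j}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 (#2).}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Jac}{Jac}

\title{Hydrodynamic Limit of the Asymmetric Exclusion Process on Poisson Points in Riemannian Manifolds and Principal Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

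\begin{document}
\maketitle

\begin{abstract}
We derive the entropy solution of the conservation law $\partial_t\rho+\dv(g(\rho)X)=0$ on a closed $m$-dimensional Riemannian manifold, for all times, as the quenched hydrodynamic limit of an asymmetric exclusion process on Poisson points. On neighborhood graphs of large degree, $g$ is the Burgers flux. Our main case is that of a bounded number of points per typical jump range, where the disorder persists, the stationary measures are unknown and $g$ is a homogenized flux. We treat this case for jump rates that decay like the distance to the power $-m-\alpha$, with $1<\alpha<m/4$ on every manifold and with $1<\alpha<m/2$ on homogeneous ones. Lifting the process to a principal bundle of large enough dimension gives the limit over any base of dimension at least two.
\end{abstract}

\section{Introduction}

A hydrodynamic limit is a law of large numbers which turns the random motion of many particles into a partial differential equation for their density \cite{KL}. For the exclusion process on $\mathbb Z^d$, symmetric jump rates lead to the heat equation. Rates with a drift lead, in the hyperbolic or Euler scaling, to the Burgers equation, and Rezakhanlou \cite{Rez} proved that the particles select its entropy solution after shocks have formed.

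The first half of this picture has been carried over to manifolds. Van Ginkel and Redig \cite{GR} obtained the heat equation on compact manifolds. Junn\'e, Redig and Versendaal \cite{JRV}, whose paper is our starting point, treated complete weighted manifolds and principal bundles. They use neighborhood graphs with bandwidth $h$ on a Poisson process of intensity $N$, where $Nh^{m+2}/\log N\to\infty$. Ishiwata, Kawabi and Tsunoda \cite{IKT} used another discretization and added killing. Faggionato \cite{Fag} treated general symmetric random environments in flat space. All these limits are linear and come down to the scaling limit of one random walk. Nonlinear conservation laws on manifolds have a well-developed analytic theory \cite{BL,LM}, but we know of no derivation of them from an exclusion process.

The difficulty is that a random discretization is a random environment. Together with a drift, it destroys both duality and the product form of the stationary measures. The multidimensional Euler limits of \cite{Rez}, of Sethuraman and Shahar \cite{SS} for long jumps, and of Benjamini, Ferrari and Landim \cite{BFL} for the disordered zero-range process all use product measures. For exclusion with quenched spatial disorder, Euler limits were proved by Sepp\"al\"ainen \cite{Sep} and by Bahadoran, Guiol, Ravishankar and Saada \cite{BGRS}, with arguments specific to dimension one. There, disorder can create a flat piece in the flux \cite{BB}, which is associated with phase separation. In higher dimension it is therefore not even clear that a constant density remains constant on intermediate scales.

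We prove a quenched Euler limit, valid beyond shocks, in three situations. First, we take $Nh^m$ constant, so that the disorder is of order one, and jump rates with a tail of exponent $-m-\alpha$. If $1<\alpha<m/4$, the limit holds on every closed manifold and for every direction field, and the flux is a homogenized one. Second, on homogeneous spaces we reach $1<\alpha<m/2$, which includes dimension three. To our knowledge this is new for a flat torus as well. Third, if $Nh^{m+2}\to\infty$, no tail is needed. This covers the neighborhood graphs of \cite{JRV} on closed manifolds of every dimension $m\ge2$, and gives the Burgers flux.

As in \cite{Rez}, we obtain the entropy inequalities of Kru\v zkov \cite{Kru} by comparing the process with one of constant density, and we conclude with the measure-valued solutions of DiPerna \cite{DiP}. The new part is the comparison process, which has to be built without any stationary measure. We start it from a Bernoulli configuration and replace it by a younger copy at regular intervals. Three estimates control the total cost of these restarts. A variance bound, in the spirit of quantitative homogenization \cite{GO}, shows that particle numbers in mesoscopic cells are nearly deterministic. A coupling shows that the arrangement inside the cells is forgotten exponentially fast. Finally, a deformation of the Poisson process shows that the varying geometry does not create oscillations between the cells.

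Section \ref{sec:main} contains the model and the results. The variance bound and the coupling are in Section \ref{sec:tools}. Section \ref{sec:abstract} reduces the hydrodynamic limit to two statements about constant profiles, which are proved in Section \ref{sec:current}. Section \ref{sec:bundle} treats principal bundles.

\section{Main result}\label{sec:main}

Let $M$ be a closed connected Riemannian manifold of dimension $m\ge2$, with distance $d$ and volume measure $dx$. We write $|A|$ for the volume of a set, and $\jb z=1+|z|$. The direction and the law of the jumps satisfy the following assumptions.
\begin{itemize}
\item[(A1)] $X$ is a smooth unit vector field on $M\setminus S$, where $S$ is a finite, possibly empty, union of compact submanifolds of codimension at least two.
\item[(A2)] The kernel $k\in C^1(\R^m)$ is nonnegative, is invariant under the orthogonal maps that fix $e_1$, and has $k(0)>0$. For some $\alpha>1$,
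\[
k(z)+\jb z|\nabla k(z)|\le C\jb z^{-m-\alpha}.
\]
\end{itemize}
Every $M$ carries such a field, for instance $X=-\nabla f/|\nabla f|$ for a Morse function $f$. Let $k_x$ be the image of $k$ under any isometry $\R^m\to T_xM$ that sends $e_1$ to $X(x)$. Fix $r_0$ below the injectivity radius, and a smooth cutoff $\chi:[0,\infty)\to[0,1]$ which is supported in $[0,r_0)$ and equals $1$ near $0$.

\begin{definition}[Asymmetric exclusion process (ASEP)]
Let $\Lambda^N$ be a Poisson point process on $M$ of intensity $N\,dx$. Let $h=h_N\to0$ and $\lambda=Nh^m$. Set
\[
W(x,y)=\lambda^{-1}\chi(d(x,y))\,k_x(h^{-1}\exp_x^{-1}y),\qquad j_{xy}(\eta)=\eta(x)(1-\eta(y)).
\]
The ASEP is the Markov process $(\eta_s)_{s\ge0}$ on $\{0,1\}^{\Lambda^N}$ with generator
\[
Lf(\eta)=\sum_{x,y\in\Lambda^N}W(x,y)\,j_{xy}(\eta)\,\big(f(\eta^{x,y})-f(\eta)\big),
\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. It has initial profile $\rho_0:M\to[0,1]$ if $\eta_0(x)=\mathbf 1\{U_x\le\rho_0(x)\}$ for independent uniform marks $U_x\in[0,1]$. Its empirical measure in the Euler scaling is
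\[
\pi^N_t=\frac1N\sum_{x\in\Lambda^N}\eta_{t/h}(x)\,\delta_x .
\]
\end{definition}

We consider three regimes.
\begin{itemize}
\item[(S)] (Sparse). $\lambda>0$ is constant, $k(z)\ge C^{-1}\jb z^{-m-\alpha}$, and $\alpha<m/4$.
\item[(H)] (Sparse and homogeneous). $\lambda>0$ is constant, $k(z)\ge C^{-1}\jb z^{-m-\alpha}$, and $\alpha<m/2$. Moreover $S=\emptyset$, and the isometries that preserve $X$ act transitively on $M$.
\item[(D)] (Dense). $Nh^{m+2}\to\infty$. Here $k$ may have compact support.
\end{itemize}
Examples for (H) are flat tori, compact Lie groups with a left-invariant metric and field, and odd-dimensional spheres with the Hopf field.

The flux comes from a Euclidean model. Take a Poisson process of intensity $\lambda$ on $\R^m$ and add the points $0$ and $z$. On this set run the exclusion process $\xi_s$ with rates $\lambda^{-1}k(y-x)$, starting from independent Bernoulli$(c)$ variables; it is constructed in Lemma \ref{lem:local}. Define
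\[
g_{\lambda,s}(c)=\int_{\R^m}z_1k(z)\,\E^{0,z}[j_{0z}(\xi_s)]\,dz,\qquad
g_\infty(c)=\kappa\,c(1-c),\qquad \kappa=\int_{\R^m}z_1k(z)\,dz .
\]

\begin{theorem}[Homogenized flux]\label{thm:flux}
Assume \textup{(A2)}, $k(z)\ge C^{-1}\jb z^{-m-\alpha}$ and $\alpha<m/2$. For every $\lambda>0$, the functions $g_{\lambda,s}$ converge uniformly on $[0,1]$, as $s\to\infty$, to a continuous function $g_\lambda$ with $g_\lambda(0)=g_\lambda(1)=0$. Moreover $g_\lambda\to g_\infty$ uniformly as $\lambda\to\infty$.
\end{theorem}

In particular $g_\lambda$ is not affine if $\kappa\ne0$ and $\lambda$ is large.

\begin{definition}[Entropy solution]\label{def:entropy}
Let $g\in C([0,1])$ and $\Gamma(a,c)=g(a\vee c)-g(a\wedge c)$. A measurable function $\rho:(0,\infty)\times M\to[0,1]$ is an entropy solution of
\begin{equation}\label{eq:pde}
\partial_t\rho+\dv\big(g(\rho)X\big)=0
\end{equation}
with initial value $\rho_0$ if $\operatorname{ess\,lim}_{t\downarrow0}\int|\rho_t-\rho_0|\,dx=0$ and if, for all $c\in[0,1]$ and all nonnegative $\varphi\in C_c^\infty((0,\infty)\times(M\setminus S))$,
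\begin{equation}\label{eq:kruzkov}
\iint\Big(|\rho-c|\,\partial_t\varphi+\Gamma(\rho,c)\,X\varphi-\sgn(\rho-c)\,g(c)(\dv X)\,\varphi\Big)dx\,dt\ge0 .
\end{equation}
\end{definition}

\begin{theorem}[Quenched hydrodynamic limit of the ASEP]\label{thm:main}
Assume \textup{(A1)}, \textup{(A2)} and one of \textup{(S)}, \textup{(H)}, \textup{(D)}. Let $g=g_\lambda$ in the first two cases and $g=g_\infty$ in the third. Let the ASEP have a measurable initial profile $\rho_0$. Then \eqref{eq:pde} has a unique entropy solution $\rho$ with initial value $\rho_0$, which we take weakly continuous in time. For almost every realization of $(\Lambda^N)_{N\ge1}$, every $T>0$ and every $\varphi\in C(M)$,
\[
\lim_{N\to\infty}\E\Big[\sup_{t\le T}\Big|\int\varphi\,d\pi^N_t-\int\varphi\,\rho_t\,dx\Big|\ \Big|\ \Lambda^N\Big]=0 .
\]
\end{theorem}

\begin{remark}\hfill
\begin{enumerate}
\item A Gibbs measure $e^{-U}dx$ as in \cite{JRV} is the volume of the metric multiplied by $e^{-2U/m}$. It is therefore covered, with the local bandwidth $he^{U/m}$. More generally, if a field $Y$ vanishes nowhere, there is a metric with volume $e^{-U}dx$ in which $|Y|=1$. For that metric \eqref{eq:pde} reads $\partial_t\rho+e^U\dv(e^{-U}g(\rho)Y)=0$.
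\item A nontrivial Bernoulli measure of constant density is stationary only if $\sum_yW(x,y)=\sum_yW(y,x)$ at every site. For constant $\lambda$ and a kernel that is not even, these two sums differ by a random amount of order one.
\item In the sparse regimes the proof needs the lower bound on $k$. We do not treat compactly supported kernels with $Nh^m$ constant, nor non-compact manifolds, and we do not claim that the ranges of $\alpha$ are optimal.
\end{enumerate}
\end{remark}

\section{Concentration and mixing}\label{sec:tools}

We drop the index $N$, and use $s$ for microscopic and $t$ for macroscopic time. The expectation $\E$ includes the average over $\Lambda$, and $\E^x$, $\E^{x,y}$ refer to $\Lambda$ with the indicated points added. Sums over $\Lambda$ are converted into integrals by the Mecke formula \cite[Chapter 4]{LP}. Constants $C$ do not depend on $N$, $s$ or the initial profile, and depend on $\lambda$ only through a positive lower bound.

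For $\ell>0$ with $\ell h$ small, choose a maximal $2\ell h$-separated set of centers in $M$. Give each center its ball of radius $\ell h$, and assign each remaining point to the first center within distance $2\ell h$. This defines a partition $\cQ_\ell$ into \emph{cells} $Q$, with centers $x_Q$, diameters at most $4\ell h$ and volumes comparable to $(\ell h)^m$. The boundaries of the cells lie on the spheres of radii $\ell h$ and $2\ell h$ around the centers. Hence
\begin{equation}\label{eq:boundary}
\big|\{x:\ x\text{ is within distance }ah\text{ of another cell of }\cQ_\ell\}\big|\le Ca/\ell .
\end{equation}
Put $n_Q=\#(\Lambda\cap Q)$, $\eta(Q)=\sum_{x\in\Lambda\cap Q}\eta(x)$ and $\sigma_\ell=(\lambda\ell^m)^{-1/2}$. There are at most $CN\sigma_\ell^2$ cells. We also set
\begin{gather*}
\bar W(x,y)=\lambda^{-1}\jb{d(x,y)/h}^{-m-\alpha},\qquad \hat W(x,y)=\jb{d(x,y)/h}\,\bar W(x,y),\\
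w(x)=1+\sum_{y\in\Lambda}\hat W(x,y),\qquad w^*=\sup_{x\in M}w(x),\qquad
\varepsilon_h=\int\jb z^{1-m-\alpha}\min(1,h|z|)\,dz .
\end{gather*}
Then $W\le C\bar W$. Since $\alpha>1$, we have $\varepsilon_h\to0$ and
\begin{equation}\label{eq:w}
\sup_x\E\,w(x)^2+\frac1N\E\sum_{x\in\Lambda}w(x)^2\le C,\qquad \P(w^*>a)\le Ch^{-m}e^{-a/C}.
\end{equation}
The last bound follows from $w^*\le1+C\lambda^{-1}\max_{Q\in\cQ_1}n_Q$ and $\E e^{n_Q/\lambda}\le C$.

Give each ordered pair $(x,y)$ a Poisson clock of rate $W(x,y)$. When it rings, a particle at $x$ moves to $y$ if $y$ is empty. Two processes $\eta,\xi$ that use the same clocks are in the \emph{basic coupling} \cite{Lig}. A site where $\eta-\xi=\pm1$ is a positive or negative \emph{discrepancy}. Let $O_{xy}$ be the indicator that $x$ and $y$ carry discrepancies of opposite signs. Checking the possible states of a pair shows that the generator $\bar L$ of the basic coupling satisfies
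\begin{multline}\label{eq:basic}
\bar L\sum_x\varphi(x)|\eta-\xi|(x)=\sum_{x,y}W(x,y)\big(\varphi(y)-\varphi(x)\big)\big(j_{xy}(\eta\vee\xi)-j_{xy}(\eta\wedge\xi)\big)\\
-\sum_{x,y}W(x,y)\big(\varphi(x)+\varphi(y)\big)O_{xy}.
\end{multline}
No ring increases the total number $D$ of discrepancies. We write $D_Q^\pm$ for the numbers of positive and negative discrepancies in $Q$, and put $D_Q=D_Q^++D_Q^-$ and $\Delta_Q=D_Q^+-D_Q^-=\eta(Q)-\xi(Q)$.

\begin{lemma}[Concentration]\label{lem:conc}
For every initial profile and every finite family of disjoint sets $Q$,
\[
\sum_Q\Var\eta_s(Q)\le CN(1+s)^2 .
\]
In particular $N^{-1}\sum_{Q\in\cQ_\ell}(\Var\eta_s(Q))^{1/2}\le C(1+s)\sigma_\ell$.
\end{lemma}

\begin{proof}
We use the Poincar\'e inequality $\Var F\le\int\E(F(\Pi+\delta_p)-F(\Pi))^2\,\mathfrak m(dp)$ for a Poisson process $\Pi$ of intensity $\mathfrak m$ \cite[Chapter 18]{LP}. Apply it to each coordinate of $F=(\eta_s(Q))_Q$.

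First condition on the marked points. An extra ring changes $\eta_s$ at no more than two sites. So the conditional variances add up to at most $4s\sum_{x,y}W(x,y)$, whose mean is at most $CNs$.

Next add a marked point $p$ with its own clocks. On the old sites, the number of discrepancies can only increase at a ring that involves $p$, and then by one. So the conditional mean of $F$ changes by at most $1+Csw(p)$ in $\ell^1$, hence also in $\ell^2$. By \eqref{eq:w}, the variances of the conditional means add up to at most $CN(1+s)^2$. The last claim follows by Cauchy--Schwarz.
\end{proof}

Call $\ell$ \emph{admissible} if $W(x,y)\ge\theta_\ell:=C^{-1}\lambda^{-1}\ell^{-m-\alpha}$ whenever $d(x,y)\le9\ell h$. In (S) and (H), every $\ell\ge1$ with $\ell h$ small is admissible. In (D), a small enough constant is admissible because $k(0)>0$.

\begin{lemma}[Mixing]\label{lem:mix}
Let $\ell$ be admissible. Two ASEPs on $\Lambda$ with arbitrary initial laws can be coupled so that
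\[
\frac1N\E D(s)\le Ce^{-s/(C\ell^\alpha)}+C\sigma_\ell+\sup_{s'\le s}\frac1N\sum_{Q\in\cQ_\ell}\E|\Delta_Q(s')| .
\]
\end{lemma}

\begin{proof}
Subtract $\theta_\ell$ from $W(x,y)$ whenever $x$ and $y$ are in the same cell, and use the basic coupling for the remaining rates. The subtracted part exchanges the values at each unordered pair in a cell at rate $\theta_\ell$. This is a Bernoulli--Laplace dynamics, and we couple it by the usual matching. In a cell $Q$, let $a_Q=\min(D_Q^+,D_Q^-)$. Choose positive discrepancies $x_1,\dots,x_{a_Q}$ and negative ones $y_1,\dots,y_{a_Q}$. Let $\iota$ exchange $x_i$ with $y_i$ for each $i$ and fix the other sites. When $\eta$ uses the pair $\{x,y\}$, let $\xi$ use $\{\iota x,\iota y\}$, except that the two processes use the pairs $\{x_i,y_i\}$ independently.

None of these moves increases $D$. For each $i$ and each unmatched site $z$, at least one of the pairs $\{x_i,z\}$, $\{y_i,z\}$ lowers $D$ by $2$. The pair $\{x_i,y_j\}$ with $i\ne j$ lowers $D$ by $4$. The pair $\{x_i,y_i\}$ lowers it by $2$, at twice the rate. So the cell contributes at most
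\[
-\theta_\ell\big(2a_Q(n_Q-2a_Q)+4a_Q^2\big)=-2\theta_\ell\,n_Qa_Q
\]
to the drift of $D$. Put $n_0=\frac12N\min_Q|Q|$. If $n_Q<n_0$, then $2a_Q\le n_Q\le N|Q|-n_Q$. Therefore, in all cases,
\[
2n_Qa_Q\ge n_0\big(2a_Q-\big|n_Q-N|Q|\big|\big)=n_0\big(D_Q-|\Delta_Q|-\big|n_Q-N|Q|\big|\big).
\]
Since $\theta_\ell n_0\ge C^{-1}\ell^{-\alpha}$ and $\sum_Q\E|n_Q-N|Q||\le CN\sigma_\ell$, Gronwall's inequality gives the claim.
\end{proof}

We now fix a length $\ell$ and a time $r$. In (S) let $\ell=h^{-\gamma}$ with $2/m<\gamma<1/(2\alpha)$. In (H) let $\ell=h^{-\gamma}$ with $2/m<\gamma<1/\alpha$. In (D) let $\ell$ be an admissible constant. Put $r=\ell^\alpha\log^2(1/h)$. Then
\begin{equation}\label{eq:scales}
\sigma_\ell=o(h),\qquad r\to\infty,\qquad hr\to0,\qquad\text{and in (S) and (D),}\quad hr^2\log^3(1/h)\to0 .
\end{equation}

\section{Abstract hydrodynamic limit via coupling}\label{sec:abstract}

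The current out of a site $x$ is the tangent vector
\[
\cur_x(\eta)=h^{-1}\sum_yW(x,y)\,j_{xy}(\eta)\,\exp_x^{-1}y .
\]
For any random configurations $\eta,\xi$, Cauchy--Schwarz and \eqref{eq:w} give
\begin{equation}\label{eq:curlip}
\frac1N\E\sum_x|\cur_x(\eta)-\cur_x(\xi)|\le\frac CN\E\sum_xw(x)|\eta-\xi|(x)\le C\Big(\frac{\E D}N\Big)^{1/2}.
\end{equation}
Let $\xi^c_s$ be the ASEP with constant initial profile $c$. Its mean density and mean current are
\[
u^c_s(x)=\E^x\xi^c_s(x),\qquad J^c_s(x)=\E^x\cur_x(\xi^c_s).
\]
Let $g$ be continuous with $g(0)=g(1)=0$. We call $(M,X,\chi)$ a \emph{reference space} for $g$ if $S=\emptyset$ and the following hold uniformly in $c\in[0,1]$, with norms in $L^1(M)$.
\begin{itemize}
\item[(I)] (Mean current). $\sup_{r\le s\le2r}\|J^c_s-g(c)X\|_1\to0$.
\item[(II)] (Mean density). $\sup_{s\le2r}\|u^c_s-c+hs\,g(c)\dv X\|_1=o(hr)$.
\end{itemize}

\begin{theorem}[Abstract hydrodynamic limit]\label{thm:abstract}
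Assume \textup{(A1)}, \textup{(A2)} and one of the three regimes. Suppose that every point of $M\setminus S$ has a neighborhood which is isometric, by a map that preserves the vector field, to an open subset of a reference space for $g$ with the same $k,h,\ell,r$. Then the conclusion of Theorem \ref{thm:main} holds with this $g$.
\end{theorem}

\begin{proof}
\textbf{Step 1 (The cost of a restart).}
We work on a reference space. Let $c,c'\in[0,1]$ with $|c-c'|\le Chr$, and put $f=c'-c+hr\,g(c)\dv X$. We claim that, given $\Lambda$, the configurations $\xi^c_{2r}$ and $\xi^{c'}_r$ can be coupled so that
\begin{equation}\label{eq:restart}
\frac1N\E\sum_x\varphi(x)\,|\xi^c_{2r}-\xi^{c'}_r|(x)\le\int\varphi\,|f|\,dx+o(hr),
\end{equation}
uniformly in $c,c'$ and in $\varphi\ge0$ with bounded $C^1$ norm.

Couple $\xi^c_{r+s}$ and $\xi^{c'}_s$, for $0\le s\le r$, by Lemma \ref{lem:mix}. By (II) and the uniform continuity of $g$, we have $\|u^c_{r+s}-u^{c'}_s+f\|_1=o(hr)$. Since $r\sigma_\ell=o(hr)$, Lemma \ref{lem:conc} gives
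\[
\sup_{s\le r}\sum_{Q\in\cQ_\ell}\E\Big|\frac{\Delta_Q(s)}N+\int_Qf\Big|=o(hr).
\]
The exponential term in Lemma \ref{lem:mix} is $o(h)$ at time $r$. Hence $N^{-1}\sum_Q\E D_Q(r)\le\sum_Q|\int_Qf|+o(hr)$. On the other hand $D_Q\ge|\Delta_Q|$ in each cell. These bounds together give
\[
\sum_Q\Big|\frac{\E D_Q(r)}N-\Big|\int_Qf\Big|\Big|=o(hr).
\]
Multiply each term by $\sup_Q\varphi$. As $\|f\|_\infty\le Chr$ and the cells shrink, we obtain \eqref{eq:restart}.

\step2{A microscopic entropy inequality}
Each point of $M\setminus S$ is the center of a ball $B$ which we can identify with a ball in a reference space $M'$. Take $B$ so small that the rates of $M$ and $M'$ agree on $B\times B$. Let the two models share their points, marks and clocks inside $B$.

Given a Lipschitz function $c:[0,\infty)\to[0,1]$, put $c_i=c((i-1)hr)$. We define the \emph{reference process} $\xi$ with density $c(\cdot)$ on $M'$. It starts from the profile $c_1$ and follows the clocks. At each time $(i+1)r$ with $i\ge1$, its state has the law of $\xi^{c_i}_{2r}$ given the points. We then replace this state by a sample of $\xi^{c_{i+1}}_r$, drawn with independent randomness from the conditional law in the coupling of Step 1. Thus, for $i\ge1$ and $ir\le s<(i+1)r$, the state $\xi_s$ has the law of $\xi^{c_i}_{s-(i-1)r}$, and (I) and (II) apply to it.

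Let $0\le\varphi\in C_c^\infty([0,\infty)\times B)$, and evaluate all configurations at time $s=t/h$. Between restarts, we apply Dynkin's formula and \eqref{eq:basic} to $N^{-1}\sum_x\varphi(t,x)|\eta-\xi|(x)$. Pairs that join the support of $\varphi$ to the complement of $B$ have length bounded below, so they contribute $O(\varepsilon_h)$. The same is true of the error in $\varphi(t,y)-\varphi(t,x)=\nabla\varphi(t,x)\cdot\exp_x^{-1}y+O(d(x,y)^2)$. There are $O(1/(hr))$ restarts, and we bound their effect by \eqref{eq:restart} and the triangle inequality. The result is
\begin{multline}\label{eq:micro}
\frac1{Nh}\int\E\sum_{x,y\in\Lambda\cap B}W(x,y)\,\varphi(t,x)\,O_{xy}\,dt\le R(c,\varphi)+o(1)\\
+\frac1N\int\E\sum_{x\in\Lambda\cap B}\Big(|\eta-\xi|(x)\,\partial_t\varphi+\big(\cur_x(\eta\vee\xi)-\cur_x(\eta\wedge\xi)\big)\cdot\nabla\varphi\Big)dt,
\end{multline}
where
\[
R(c,\varphi)=\int|\rho_0-c(0)|\,\varphi(0,\cdot)\,dx+\iint\big|\dot c+g(c)\dv X\big|\,\varphi\,dx\,dt .
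\]
In \eqref{eq:micro} the currents count only pairs inside $B$. On the support of $\varphi$, this restriction changes a current by $O(\varepsilon_h)$ in mean.

\step3{Ordering in the cells}
For $x\in Q\in\cQ_\ell$ define the deterministic function
\[
\bar u(t,x)=\bar u_Q(t)=\frac{\E\,\eta_{t/h}(Q)}{N|Q|}\in[0,1].
\]
Fix $T$ and an arbitrary compact set $K\subset B$. Sums over cells now run over those that meet $K$. Write $Q\sim Q'$ if $d(Q,Q')\le\ell h$, which includes $Q=Q'$.

Choose $\varphi=1$ near $[0,T]\times K$. The right-hand side of \eqref{eq:micro} is bounded, and $\ell$ is admissible. Hence $\int_0^T\sum_{Q\sim Q'}\E[D_Q^+D_{Q'}^-]\,dt\le CNh/\theta_\ell$. By Cauchy--Schwarz,
\begin{equation}\label{eq:order}
\frac1N\int_0^T\sum_{Q\sim Q'}\E\min(D_Q^+,D_{Q'}^-)\,dt\le C\sigma_\ell(h/\theta_\ell)^{1/2}\le C(h\ell^\alpha)^{1/2}\to0 .
\end{equation}
We have $D_Q^\pm=(\Delta_Q)^\pm+\min(D_Q^+,D_Q^-)$. Since $\sigma_\ell=o(h)$, Lemma \ref{lem:conc} allows us to replace $\eta(Q)$ by $N|Q|\bar u_Q$ up to time $T/h$. Together with (II), it allows us to replace $\xi(Q)$ by $N|Q|c(t)$. Therefore
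\begin{equation}\label{eq:cells}
\int_0^T\sum_Q\E\Big|\frac{D_Q^\pm}N-|Q|\,(\bar u_Q-c)^\pm\Big|\,dt\to0 .
\end{equation}

We also need a deterministic function $\tilde u(t,x)\in[0,1]$, constant on cells, such that
\begin{equation}\label{eq:slow}
\int_0^T\!\!\int_K|\tilde u-\bar u|\,dx\,dt\to0,\qquad
\sup_{t\le T}\frac1N\E\sum_{x,y\in\Lambda}\hat W(x,y)\mathbf 1\{\tilde u(t,x)\ne\tilde u(t,y)\}\to0 .
\end{equation}
In (S) and (H) we have $\ell\to\infty$, so $\tilde u=\bar u$ works by \eqref{eq:boundary}. In (D), apply \eqref{eq:order} to a reference process with constant density $b$. The same replacements give
\[
\int_0^T\sum_{Q\sim Q'}|Q|\min\big((\bar u_Q-b)^+,(b-\bar u_{Q'})^+\big)\,dt\to0 .
\]
Integrating over $b\in[0,1]$, we find $\int_0^T\sum_{Q\sim Q'}|Q|(\bar u_Q-\bar u_{Q'})^2dt\to0$, for every compact $K\subset B$. On $Q$, let $\tilde u$ be the value of $\bar u$ at the center of the cell of $\cQ_{\ell'}$ that contains $x_Q$. For fixed $\ell'$, this center is joined to $Q$ by a chain of boundedly many neighboring cells, so the first limit in \eqref{eq:slow} holds. It still holds if $\ell'\to\infty$ slowly enough, and then \eqref{eq:boundary} gives the second.

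\step4{Replacement of the current}
Return to a general $\varphi$, and choose $T$ and $K$ so that $[0,T]\times K$ is a neighborhood of its support in $[0,\infty)\times B$. Fix $n\ge1$. With the same clocks, run reference processes $\zeta^b$ with the constant densities $b\in\{0,1/n,\dots,1\}$. Let $b(t,x)$ be the one of these values nearest to $\tilde u(t,x)$. To each $(t,x)$ attach the pair of configurations
\[
(\zeta_x^+,\zeta_x^-)=\begin{cases}(\zeta^{b(t,x)},\xi)&\text{if }b(t,x)\ge c(t),\\(\xi,\zeta^{b(t,x)})&\text{otherwise.}\end{cases}
\]
This selection is deterministic and constant on cells. In a cell where $b\ge c$,
\[
|\eta\vee\xi-\zeta_x^+|+|\eta\wedge\xi-\zeta_x^-|\le|\eta-\zeta^b|+2(\xi-\eta)^+,\qquad (c-\bar u)^+\le|b-\bar u| ,
\]
and the case $b<c$ is symmetric. We apply \eqref{eq:cells} to $\xi$ and to each $\zeta^b$, and use \eqref{eq:slow}. This gives
\[
\limsup_N\frac1N\int_0^T\E\sum_{x\in\Lambda\cap K}\Big(|\eta\vee\xi-\zeta_x^+|(x)+|\eta\wedge\xi-\zeta_x^-|(x)\Big)dt\le\frac Cn .
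\]
By \eqref{eq:slow}, the pairs $(x,y)$ with different selections contribute $o(1)$ to the currents. So do the pairs that join the support of $\varphi$ to the complement of $K$. Arguing as in \eqref{eq:curlip} for the other pairs, we can replace $\cur_x(\eta\vee\xi)-\cur_x(\eta\wedge\xi)$ in \eqref{eq:micro} by $\cur_x(\zeta_x^+)-\cur_x(\zeta_x^-)$, with an error of at most $Cn^{-1/2}+o(1)$. By (I), applied to finitely many reference processes, the new term equals $\iint\Gamma(b,c)X\varphi\,dx\,dt+o(1)$. We let $N\to\infty$ and then $n\to\infty$, and use \eqref{eq:cells} for the term with $\partial_t\varphi$. This yields
\begin{equation}\label{eq:macro}
\liminf_N\iint\Big(|\bar u-c|\,\partial_t\varphi+\Gamma(\bar u,c)\,X\varphi\Big)dx\,dt+R(c,\varphi)\ge0 .
\end{equation}
A partition of unity extends \eqref{eq:macro} to all nonnegative $\varphi\in C_c^\infty([0,\infty)\times(M\setminus S))$.

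\step5{Identification of the limit}
Let $\nu_{t,x}(da)$ be the Young measure of a subsequence of $\bar u$. Then \eqref{eq:macro} holds with functions of $\bar u$ replaced by their $\nu$-averages. We show that $\nu$ is a measure-valued solution in the sense of Lemma \ref{lem:unique}.

First take $c$ constant and $0\le\psi\in C_c^\infty(M\setminus S)$. Then for almost every $t$,
\[
\int\psi\,\nu_{t,x}(|a-c|)\,dx\le\int\psi\,|\rho_0-c|\,dx+C_\psi t .
\]
Given $\delta>0$, choose finitely many such pairs $(\psi_i,c_i)$ with $\sum_i\psi_i\le1$ and $\int(1-\sum_i\psi_i)+\sum_i\int\psi_i|\rho_0-c_i|<\delta$. Summing gives $\operatorname{ess\,lim\,sup}_{t\downarrow0}\int\nu_{t,x}(|a-\rho_0(x)|)\,dx\le2\delta$. This is the initial condition.

Next let $\varphi(t,x,c)\ge0$ be smooth with compact support in $(0,\infty)\times(M\setminus S)\times(0,1)$, and let $v\in\R$. Use \eqref{eq:macro} with $c(t)=c_0+vt$, truncated to $[0,1]$, and with the test function $\varphi(t,x,c_0+vt)$. Integrate over $c_0\in\R$, and integrate the term with $v\,\partial_c\varphi$ by parts. We obtain
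\[
\iiint\nu\Big(|a-c|\,\partial_t\varphi+\Gamma(a,c)X\varphi+v\sgn(a-c)\,\varphi+|v+g(c)\dv X|\,\varphi\Big)dc\,dx\,dt\ge0 .
\]
Split $\varphi$ by a fine partition of unity in $(x,c)$. On each piece choose $v$ within $\delta$ of $-g(c)\dv X$. Sum over the pieces and let $\delta\to0$. This gives the $\nu$-average of \eqref{eq:kruzkov}, integrated in $c$. To obtain it for a single $c\in(0,1)$, let $\varphi$ concentrate at $c$ from the left and from the right, and average the two inequalities. For $c=0$ and $c=1$ one side suffices, since $g$ vanishes there.

By Lemma \ref{lem:unique}, $\nu=\delta_\rho$, where $\rho$ is the unique entropy solution. Hence $\bar u\to\rho$ in $L^1((0,T)\times M)$ along the whole sequence.

\step6{Uniformity in time and the quenched limit}
Let $\varphi\in C^\infty(M)$ and $Z(t)=|\int\varphi\,d\pi_t-\int\varphi\rho_t\,dx|$. By Step 5 and Lemma \ref{lem:conc}, $\E\int_0^TZ\,dt\to0$. The cases $c=0$ and $c=1$ of \eqref{eq:kruzkov}, with $S$ cut off as in Lemma \ref{lem:unique}, show that $t\mapsto\int\varphi\rho_t\,dx$ has a Lipschitz version.

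Divide $[0,T]$ into intervals $I$ of length $\delta$. The oscillation of $\int\varphi\,d\pi_t$ on $I$ is at most $C\Theta_I$, where $N\Theta_I$ is the sum of $d(x,y)$ over all rings during $I$. Given $\Lambda$, the variable $\Theta_I$ has mean at most $C\delta N^{-1}\sum_xw(x)$ and variance at most $C\delta N^{-2}\sum_xw(x)$. So $\E\max_I\Theta_I\le C\delta+CN^{-1/2}$, and it follows that $\E\sup_{t\le T}Z\to0$.

Let $F(\Lambda)=\E[\sup_{t\le T}Z\mid\Lambda]$ and $\mathcal G=\{w^*\le\log^2N\}$. By \eqref{eq:w}, $\sum_N\P(\Lambda^N\notin\mathcal G)<\infty$. As in Lemma \ref{lem:conc}, adding a point changes $F$ by at most $Cw^*/(Nh)$. The set $\mathcal G$ is closed under deleting points. Therefore $F$ is Lipschitz on $\mathcal G$ for the distance $\#(\Lambda\triangle\Lambda')$, with constant $A=C\log^2N/(Nh)$. Extend it to a function $\tilde F$ with the same Lipschitz constant on all finite sets.

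In each regime, $NA^2\le N^{-\delta_0}$ for some $\delta_0>0$ and all large $N$. Realize $\Lambda$ as the first $\#\Lambda$ terms of an i.i.d.\ sequence. Using the first $\lfloor N|M|\rfloor$ terms instead changes $\tilde F$ by at most $A\,|\#\Lambda-\lfloor N|M|\rfloor|$. The Poisson tail bound and the bounded differences inequality \cite{McD} now give numbers $m_N$ with $\sum_N\P(|\tilde F-m_N|>\delta)<\infty$ for every $\delta>0$. Since $\tilde F\to0$ in probability, $m_N\to0$. By Borel--Cantelli, $F(\Lambda^N)\to0$ almost surely. We conclude by taking integer $T$ and a countable dense set of $\varphi$, since $\#\Lambda^N/N$ is almost surely bounded.
\end{proof}

\section{Convergence of the mean current}\label{sec:current}

It remains to find reference spaces. We omit the superscript $c$; all estimates are uniform in it.

Call $(M,X,\chi)$ \emph{framed} if $S=\emptyset$, there is a global orthonormal frame $E_1=X,E_2,\dots,E_m$, and $r_0$ is small enough in terms of the metric and the frame. Put $\Phi_v(x)=\exp_x(\sum_iv_iE_i(x))$. For $|v|\le r_0$ this is a diffeomorphism of $M$, and
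\[
W(x,\Phi_vx)=\lambda^{-1}\chi(|v|)\,k(v/h).
\]
Condition (II) requires control of the divergence of the mean current, which does not follow from convergence of the current itself. The next lemma gives this control.

\begin{lemma}[Evolution of the mean density]\label{lem:geom}
On a framed space,
\[
\Big\|\partial_su_s+h\sum_i(J_s\cdot E_i)\dv E_i\Big\|_1\le Ch\Big(\varepsilon_h+h(1+s)^2\log^3(1/h)\Big).
\]
\end{lemma}

\begin{proof}
Let $F(x,y)=\E^{x,y}j_{xy}(\xi_s)$. We first prove
\begin{equation}\label{eq:grad}
\int_{h|z|\le r_0}|z|\,k(z)\int_M\big|\nabla_x[F(x,\Phi_{hz}x)]\big|\,dx\,dz\le Ch(1+s)^2\log^3(1/h).
\end{equation}

\step1{Deformation of the Poisson process}
Given the points, the mean of $j_{xy}(\xi_s)$ is a smooth function of the rates. Its derivative in $W(p,q)$ is the integral over $s'\in[0,s]$ of the mean change caused by an extra ring of $(p,q)$ at time $s'$. This derivative is bounded by $s$. Expanding in the number of points, we see that $F$ is $C^1$ and can be differentiated term by term.

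Fix $y=\Phi_vx$ with $0<|v|\le r_0$, and a unit vector $e\in T_xM$. Let $V$ be the vector field of Lemma \ref{lem:field}, with flow $\Psi_\tau$, and let $\varrho(p)=d(p,\{x,y\})$. The derivative of $x\mapsto F(x,\Phi_vx)$ in the direction $e$ is $\partial_\tau F(\Psi_\tau x,\Psi_\tau y)$ at $\tau=0$. Change variables by $\Psi_\tau$ in the integral over each Poisson point. Then $\tau$ appears in two places.

The first is the product of the Jacobians, whose derivative is the sum of $\dv V$ over the Poisson points. By the Mecke formula and $\int\dv V=0$, its contribution is
\[
N\int\dv V(p)\,\big(\E^{x,y,p}j_{xy}(\xi_s)-\E^{x,y}j_{xy}(\xi_s)\big)\,dp ,
\]
where $|\dv V|\le C\varrho$. The second is the rates. By Lemma \ref{lem:field} and (A2),
\[
\big|\partial_\tau W(\Psi_\tau p,\Psi_\tau q)\big|_{\tau=0}\big|\le C\,\bar W(p,q)\big(\varrho(p)+d(p,q)\big).
\]

For a site $x'\in\Lambda$, let $P_p(x')$ be the conditional probability, given $\Lambda$, that adding the point $p$ with its own mark and clocks changes $\xi_s(x')$. Define $P_{p,q,s'}(x')$ in the same way for an extra ring. Set
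\[
I(x')=N\int d(p,x')P_p(x')\,dp+\sum_{p,q\in\Lambda}\bar W(p,q)\big(d(p,x')+d(p,q)\big)\int_0^sP_{p,q,s'}(x')\,ds' .
\]
A change of $j_{xy}$ requires a change at some $x'\in\{x,y\}$, and then $\varrho(p)\le d(p,x')$. Therefore
\[
\big|\nabla_x[F(x,\Phi_vx)]\big|\le C\,\E^{x,y}[I(x)+I(y)] .
\]
The function $I$ does not involve $V$. So we can apply the Mecke formula in $x$ and $y$, and the left-hand side of \eqref{eq:grad} is at most
\begin{equation}\label{eq:I}
\frac CN\E\sum_{x,y\in\Lambda}\hat W(x,y)\big(I(x)+I(y)\big)\le\frac CN\E\Big[w^*\sum_{x\in\Lambda}I(x)\Big].
\end{equation}

\step2{Displacement of the discrepancies}
Apply \eqref{eq:basic} with $\varphi=d(p,\cdot)$. It shows that the sum of the distances from $p$ to the discrepancies has drift at most $Chw^*D$. An extra ring creates discrepancies only at $p$ and $q$, so
\[
\sum_x\big(d(p,x)+d(p,q)\big)P_{p,q,s'}(x)\le3d(p,q)+Chw^*s .
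\]
An extra point $p$ creates discrepancies at an old site $q$ at rate at most $C\bar W(p,q)$. Their mean number is thus at most $Cw^*s$, and
\[
\sum_xd(p,x)P_p(x)\le Chw^*s+Ch(w^*s)^2 .
\]
Hence $\sum_xI(x)\le C(N+\#\Lambda)\,h(1+s)^2(w^*)^2$. With \eqref{eq:I} and \eqref{eq:w}, this proves \eqref{eq:grad}.

\step3{The continuity equation}
Let $\mathcal J(x,v)$ be the Jacobian of $v\mapsto\Phi_vx$. Since $\mathcal J(x,0)=1$, we have $|\nabla_x\mathcal J|\le C|v|$. Put
\[
H(x,z)=\chi(h|z|)\,k(z)\,\mathcal J(x,hz)\,F(x,\Phi_{hz}x).
\]
By the Mecke formula, $J_s\cdot E_i=\int z_iH\,dz$ and
\[
\frac d{ds}\int\varphi\,u_s\,dx=\iint H(x,z)\big(\varphi(\Phi_{hz}x)-\varphi(x)\big)\,dx\,dz .
\]
It follows that
\[
\partial_su_s(x)=\int\big(H(\Phi_{hz}^{-1}x,z)-H(x,z)\big)\Jac\Phi_{hz}^{-1}(x)\,dz+\int H(x,z)\big(\Jac\Phi_{hz}^{-1}(x)-1\big)\,dz .
\]
We have $\Jac\Phi_v^{-1}=1-\sum_iv_i\dv E_i+O(|v|^2)$, so the second integral is $-h\sum_i(J_s\cdot E_i)\dv E_i+O(h\varepsilon_h)$. The first has $L^1$ norm at most $Ch\int|z|\,\|\nabla_xH(\cdot,z)\|_1\,dz$. We bound this by \eqref{eq:grad} and the estimate on $\nabla_x\mathcal J$.
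\end{proof}

\begin{lemma}[Local limit]\label{lem:local}
Let $\lambda$ and $s$ be fixed. The Euclidean process is well defined, and $g_{\lambda,s}$ is continuous. If $S=\emptyset$, then $\|J_s-g_{\lambda,s}(c)X\|_1\to0$ as $N\to\infty$.
\end{lemma}

\begin{proof}
To find the occupations of two added points at time $s$, follow the rings backwards in time. Every site that is needed is joined to one of the two points by a path of distinct Poisson points, along which rings occur at decreasing times. By the Mecke formula, the mean number of such paths with $n$ steps is at most $(Cs)^n/n!$. The mean sum of their lengths, in units of $h$ on $M$, is at most $n(Cs)^n/n!$. These bounds hold on $\R^m$ and, uniformly in $N$, on $M$.

Thus only finitely many sites and rings are needed. This constructs the Euclidean process and shows that $g_{\lambda,s}$ is continuous in $c$. Moreover, with probability at least $1-C_s/R$, the two occupations agree with those of the process restricted to microscopic distance $R$ from the two points. On that bounded region, use normal coordinates at $x$, scaled by $h$, with $X(x)=e_1$. The intensity converges uniformly to $\lambda$, and the rates converge uniformly to the Euclidean ones. Letting $N\to\infty$ and then $R\to\infty$, we find that $\E^{x,y}j_{xy}(\xi_s)$ with $y=\exp_x(hz)$ converges to $\E^{0,z}j_{0z}(\xi_s)$, uniformly in $c$. Dominated convergence in $z$ and $x$ gives the claim. The components of the limit orthogonal to $X$ vanish by the symmetry of $k$.
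\end{proof}

\begin{lemma}[Large intensity]\label{lem:dense}
If $S=\emptyset$, then for $0<\delta\le1$,
\[
\|J_s-g_\infty(c)X\|_1\le C\big(\delta+\varepsilon_h+(1+s)\sigma_\delta+\|u_s-c\|_1\big).
\]
\end{lemma}

\begin{proof}
Let $f_x(y)=h^{-1}W(x,y)\exp_x^{-1}y$ and $Y_x=\sum_yf_x(y)(1-\xi_s(y))$, so that $\cur_x(\xi_s)=\xi_s(x)Y_x$. We have $|f_x|+h|\nabla f_x|\le C\hat W(x,\cdot)$ and $N\int f_x(y)\,dy=\kappa X(x)+O(\varepsilon_h)$. Replacing $f_x$ by $f_x(x_Q)$ on each $Q\in\cQ_\delta$ gives
\[
|Y_x-(1-c)\kappa X(x)|\le C\delta w(x)+C\varepsilon_h+C\sum_{Q\in\cQ_\delta}\hat W(x,x_Q)\,\big|n_Q-\xi_s(Q)-(1-c)N|Q|\big| .
\]
Sum over $x\in\Lambda$, using $\sum_x\hat W(x,x_Q)\le w(x_Q)$, and take expectations. By Cauchy--Schwarz, \eqref{eq:w} and Lemma \ref{lem:conc}, the stated bound holds for $\|J_s-(1-c)\kappa u_sX\|_1$. It remains to replace $u_s$ by $c$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:flux} and \ref{thm:main}]
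In Steps 1--3 we work either on a framed space in regime (S) or (D), or on $M$ itself in regime (H). In (H), both $u_s$ and $\dv X$ are invariant under a transitive group. Their integrals are $c|M|$ and $0$, so $u_s=c$ and $\dv X=0$. In the other cases we use Lemma \ref{lem:geom}, \eqref{eq:scales} and $|J_s|\le C$. In all cases,
\begin{equation}\label{eq:rough}
\|u_s-c\|_1\le Chs\qquad(s\le2r).
\end{equation}

\step1{Relaxation of the current}
Assume (S) or (H). Choose $\alpha<\alpha'<m/2$, and put $\beta=m/(2\alpha')-1>0$. Let $1\le s\le s'\le\min(2s,2r)$. Start two processes from the laws of $\xi_0$ and $\xi_{s'-s}$, and couple them for a time $s$ by Lemma \ref{lem:mix}, with the admissible length $s^{1/\alpha'}$. By Lemma \ref{lem:conc} and \eqref{eq:rough}, this couples $\xi_s$ and $\xi_{s'}$ with
\[
\frac{\E D}N\le C\exp\big(-s^{1-\alpha/\alpha'}/C\big)+Cs^{1-m/(2\alpha')}+Chs\le C(s^{-\beta}+hs).
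\]
We apply \eqref{eq:curlip} and sum over dyadic times, which gives
\begin{equation}\label{eq:cauchy}
\|J_s-J_{s'}\|_1\le C\big(s^{-\beta/2}+(hr)^{1/2}\big)\qquad(1\le s\le s'\le2r).
\end{equation}

\step2{The homogenized flux}
Under the assumptions of Theorem \ref{thm:flux}, the flat torus with $X=\partial_1$ is in regime (H). Let $N\to\infty$ there. By Lemma \ref{lem:local} and \eqref{eq:cauchy},
\[
|g_{\lambda,s}-g_{\lambda,s'}|\le Cs^{-\beta/2}\qquad(1\le s\le s').
\]
So the uniform limit $g_\lambda$ exists and is continuous. It vanishes at $0$ and $1$ because each $g_{\lambda,s}$ does. In the same way, Lemma \ref{lem:dense} gives
\[
|g_{\lambda,s}-g_\infty|\le C\big(\delta+(1+s)\lambda^{-1/2}\delta^{-m/2}\big).
\]
The constants are uniform in $\lambda\ge1$. Letting $\lambda\to\infty$, then $\delta\to0$ and then $s\to\infty$ proves Theorem \ref{thm:flux}.

\step3{Verification of (I) and (II)}
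We have
\[
\lim_{s_0\to\infty}\limsup_N\ \sup_{c}\sup_{s_0\le s\le2r}\|J_s-g(c)X\|_1=0 .
\]
In (S) and (H) this follows from \eqref{eq:cauchy}, Lemma \ref{lem:local} at time $s_0$, and Step 2. In (D) it follows from Lemma \ref{lem:dense} and \eqref{eq:rough}, because $r\sigma_\delta\to0$ for fixed $\delta$. Since $r\to\infty$, we obtain (I). In (H), condition (II) is trivial. On a framed space we integrate Lemma \ref{lem:geom} in time. Its error term contributes $o(hr)$ by \eqref{eq:scales}, and so do the times before a fixed $s_0$. After $s_0$ we replace $J_s$ by $g(c)E_1$, and then let $s_0\to\infty$. This gives (II).

\step4{Localization}
In (H), $M$ is its own reference space. In (S) and (D), take normal coordinates at $x_0\notin S$ with $X(x_0)=\partial_1$. Keep the metric and $X$ near $x_0$, and interpolate them inside a small ball to the Euclidean metric and to $\partial_1$. Close this chart up to a torus. The interpolated field is close to $\partial_1$, so together with $\partial_2,\dots,\partial_m$ it forms a global frame. Apply Gram--Schmidt and choose a cutoff of small range. The result is a framed space which agrees with $(M,X)$ near $x_0$. It is a reference space by Step 3, and Theorem \ref{thm:abstract} completes the proof.
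\end{proof}

\section{Lifting the ASEP to principal bundles}\label{sec:bundle}

In regime (S), the dimension matters through the number of points in a cell. The fibers of a bundle contribute to this number as well.

Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $\varpi:\widetilde M\to M$ be a principal $G$-bundle with a connection. As in \cite{JRV}, give $\widetilde M$ the metric in which horizontal and vertical vectors are orthogonal, with lengths taken from $M$ and from $G$. The horizontal lift $\widetilde X$ of $X$ then satisfies (A1), with singular set $\varpi^{-1}(S)$. Write $\widetilde m=m+\dim G$.

\begin{theorem}[Hydrodynamic limit of the lifted ASEP]
Let $(M,X)$ satisfy \textup{(A1)} with $m\ge2$. Let $k$ be a kernel on $\R^{\widetilde m}$ which satisfies \textup{(A2)} and $k(z)\ge C^{-1}\jb z^{-\widetilde m-\alpha}$, where $1<\alpha<\widetilde m/4$. Consider the ASEP on $(\widetilde M,\widetilde X)$ with $Nh^{\widetilde m}=\lambda$ and initial profile $\widetilde\rho_0$. Its empirical measure converges, in the sense of Theorem \ref{thm:main}, to the entropy solution of the horizontal conservation law
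\[
\partial_t\widetilde\rho+\dv\big(g_\lambda(\widetilde\rho)\widetilde X\big)=0 .
\]
If $\widetilde\rho_0=\rho_0\circ\varpi$, then the projection of the empirical measure to $M$ converges to $|G|\,\rho_t\,dx$, where $\rho$ is the entropy solution of \eqref{eq:pde} on $M$ with flux $g_\lambda$ and initial value $\rho_0$.
\end{theorem}

\begin{proof}
The first claim is Theorem \ref{thm:main} on $\widetilde M$. The group $G$ acts by isometries that preserve $\widetilde X$. If $\widetilde\rho_0$ is invariant, then so is $\widetilde\rho$ by uniqueness, and we can write $\widetilde\rho=\rho\circ\varpi$. Horizontal transport is an isometry between fibers, so $\dv\widetilde X=(\dv X)\circ\varpi$. All fibers have volume $|G|$. The test functions $\varphi\circ\varpi$ in \eqref{eq:kruzkov} now show that $\rho$ is the entropy solution on $M$.
\end{proof}

\begin{remark}
Thus every closed manifold of dimension at least two, and every $\alpha>1$, is covered once $\dim G$ is large. Theorem \ref{thm:main} also applies to the geodesic vector field on the unit tangent bundle of $M$, with the Sasaki metric. This bundle has dimension $2m-1$, so regime (S) yields a nonlinear geodesic transport equation over every closed manifold with $m\ge3$.
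\end{remark}

\appendix
\section{Computational lemmas}

On a framed space, let $\log(p,q)\in\R^m$ be defined for nearby points by $\Phi_{\log(p,q)}(p)=q$.

\begin{lemma}\label{lem:field}
On a framed space, let $y=\Phi_vx$ with $0<|v|\le r_0$, let $e\in T_xM$ be a unit vector, and let $\varrho(p)=d(p,\{x,y\})$. There is a smooth vector field $V$, with flow $\Psi_\tau$, such that $V(x)=e$, $V(y)=d\Phi_v(e)$ and, whenever $d(p,q)\le r_0$,
\[
|\dv V(p)|\le C\varrho(p),\qquad
\big|\partial_\tau\log(\Psi_\tau p,\Psi_\tau q)\big|_{\tau=0}\big|\le C\,d(p,q)\big(\varrho(p)+d(p,q)\big).
\]
The constant does not depend on $x,v,e$.
\end{lemma}

\begin{proof}
For any smooth $V$, consider the function $z\mapsto V(\Phi_zp)-d\Phi_z(V(p))$ in a chart. It vanishes at $z=0$, and its partial derivatives there are $[E_i,V](p)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\big|V(\Phi_zp)-d\Phi_z(V(p))\big|\le C|z|\max_i\big|[E_i,V](p)\big|+C|z|^2\|V\|_{C^2}.
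\end{equation}
Let $V^0$ be the field which is affine in a chart around $x$ and satisfies $V^0(x)=e$ and $[E_i,V^0](x)=0$ for all $i$. Cut it off outside the ball of radius $2r_0$. Then $[E_i,V^0](y)=O(|v|)$, and $V^0(y)-d\Phi_v(e)=O(|v|^2)$ by \eqref{eq:taylor}. We remove both errors by adding an affine field with value $O(|v|^2)$ at $y$ and slope $O(|v|)$, multiplied by a bump function at $y$ of radius $|v|/2$. This correction has bounded $C^2$ norm and vanishes near $x$.

The resulting field $V$ is bounded in $C^2$, and its brackets with the frame vanish at $x$ and at $y$. Hence $|[E_i,V]|\le C\varrho$. The first bound follows from $\dv V=\sum_i[E_i,V]\cdot E_i$. For the second, write $q=\Phi_zp$ and differentiate $\Psi_\tau q=\Phi_{\log(\Psi_\tau p,\Psi_\tau q)}(\Psi_\tau p)$. This gives
\[
\partial_z\Phi_z(p)\;\partial_\tau\log(\Psi_\tau p,\Psi_\tau q)\big|_{\tau=0}=V(q)-d\Phi_z(V(p)).
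\]
The inverse of $\partial_z\Phi_z(p)$ is bounded, so \eqref{eq:taylor} completes the proof.
\end{proof}

A \emph{measure-valued solution} of \eqref{eq:pde} is a measurable family $\nu_{t,x}(da)$ of probability measures on $[0,1]$ which satisfies Definition \ref{def:entropy} with every function of $\rho$ replaced by its $\nu$-average. The next lemma is the uniqueness theorem of Kru\v zkov and DiPerna \cite{Kru,DiP}; see \cite{BL,LM} for manifolds. We include the proof because our $g$ is only continuous and $X$ may be singular.

\begin{lemma}\label{lem:unique}
Assume \textup{(A1)}, and let $g$ be continuous. If $\nu$ and $\nu'$ are measure-valued solutions with the same initial value, then $\nu_{t,x}=\nu'_{t,x}$ is a Dirac mass for almost every $(t,x)$.
\end{lemma}

\begin{proof}
Take a smooth radial probability density on $T_xM$, scaled to have support in the ball of radius $\epsilon$. Let $\omega_\epsilon(x,\cdot)$ be the density of its image under $\exp_x$. Put
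\[
R_\epsilon(x,y)=X_x\omega_\epsilon(x,y)+\dv_y\big(\omega_\epsilon(x,y)X(y)\big),
\]
where a subscript indicates the variable of differentiation. On compact subsets of $M\setminus S$ we have $(X_x+X_y)\,d(x,y)^2=O(d(x,y)^2)$. Hence $|R_\epsilon|\le C\epsilon^{-m}\mathbf 1\{d(x,y)\le\epsilon\}$. Also $\int R_\epsilon(x,y)\,dy=0$.

Let $0\le\varphi\in C_c^\infty((0,\infty)\times(M\setminus S))$, and let $\vartheta_\delta$ be a mollifier on $\R$. We use the test function $\varphi(t,x)\vartheta_\delta(t-t')\omega_\epsilon(x,y)$. Write \eqref{eq:kruzkov} for $\nu_{t,x}(da)$ with $c=a'$, and for $\nu'_{t',y}(da')$ with $c=a$. Integrate each inequality in the remaining variables and add. The terms without derivatives combine to
\[
\sgn(a-a')\big(g(a)\dv X(y)-g(a')\dv X(x)\big)=\Gamma(a,a')\dv X(y)+O(\epsilon).
\]
After this replacement, let $\delta\to0$. We get
\[
\iiint(\nu_{t,x}\otimes\nu'_{t,y})\Big(\big(|a-a'|\,\partial_t\varphi+\Gamma(a,a')X\varphi\big)\omega_\epsilon+\Gamma(a,a')\,\varphi R_\epsilon\Big)dy\,dx\,dt\ge-C\epsilon .
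\]
As $\epsilon\to0$, we may replace $\nu'_{t,y}$ by $\nu'_{t,x}$. To see this, approximate $|a-a'|$ and $\Gamma$ uniformly by polynomials, and use the bounds on the kernels and the continuity of translations in $L^1$. The term with $R_\epsilon$ then vanishes, and
\[
\iint(\nu_{t,x}\otimes\nu'_{t,x})\big(|a-a'|\,\partial_t\varphi+\Gamma(a,a')X\varphi\big)\,dx\,dt\ge0 .
\]
Since $S$ has codimension at least two, there are $\psi_n\in C_c^\infty(M\setminus S)$ with $0\le\psi_n\le1$, $\psi_n\to1$ off $S$ and $\|\nabla\psi_n\|_1\to0$. Take for $\varphi$ a function of time multiplied by $\psi_n$, and let $n\to\infty$. It follows that $t\mapsto\int(\nu_{t,x}\otimes\nu'_{t,x})(|a-a'|)\,dx$ is essentially nonincreasing. Its essential limit at $t=0$ is zero by the initial condition. So it vanishes for almost every $t$, which proves the claim.
\end{proof}

\end{document}
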